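\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathfrak H}
\newcommand{\sO}{\mathcal O}
\newcommand{\sB}{\mathcal B}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sN}{\mathcal N}
\newcommand{\sT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title[The Jacobian locus and the Satake boundary]{Where the Jacobian locus meets the Satake boundary transversely}
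\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Key words: curve, Prym variety, Satake compactification, Schottky problem.

\medskip

\noindent Abstract: We show that, for $g\ge 32$ and every $m\ge1$, the closure of the Jacobian locus of genus $g+m$ meets the boundary stratum $A_g$ transversely except exactly at products of two factors of dimension at least $2$. At the Jacobian of any smooth curve transversality holds in every genus. This corrects a theorem of Codogni and Shepherd-Barron.

\section{Introduction}

We work over $\C$. Let $A_g^S=A_g\sqcup A_{g-1}\sqcup\dots\sqcup A_0$ be the Satake compactification of the coarse moduli space of principally polarized abelian varieties (ppav's) of dimension $g$. Write $M_g\subset A_g$ for the locus of Jacobians of smooth curves and $M_g^S$ for its closure in $A_g^S$. The points of $M_g^S$ are the products of Jacobians of total dimension at most $g$. Our subject is the scheme
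$$X_{g,m}=M_{g+m}^S\cap A_g^S\subset A_{g+m}^S\qquad(m\ge1),$$
whose support is $M_g^S$. As in \cite{C}, the intersection is called \emph{transverse} at a point if $X_{g,m}$ is reduced there.

\begin{theorem}\label{main}
Suppose that $g\ge32$, that $m\ge1$ and that $A\in M_g^S\cap A_g$. Then $X_{g,m}$ is reduced at $A$ if and only if $A$ is not the product of two ppav's that both have dimension at least $2$.
\end{theorem}

A product of Jacobians that cannot be split in this way is either the Jacobian of a smooth curve or the product of such a Jacobian with an elliptic curve. So Theorem \ref{main} follows from the next two results.

\begin{theorem}\label{yes}
Let $m\ge1$.
\begin{enumerate}
\item For every $g$, the scheme $X_{g,m}$ is reduced at the Jacobian of every smooth curve of genus $g$, hyperelliptic or not.
\item For $g\ge8$, it is reduced at $E\times JC$ for every elliptic curve $E$ and every smooth curve $C$ of genus $g-1$.
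\end{enumerate}
\end{theorem}

\begin{theorem}\label{no}
Let $m\ge1$ and $g=i+j$, where $2\le i\le j$ and $j\ge11$. If $i=3$ assume that $j\ge29$, and if $i=4$ assume that $j\ge14$. Then $X_{g,m}$ is non-reduced at every point of the image of $M_i^S\times M_j^S$. In particular, $X_{g,m}$ has embedded components whenever $g\ge13$.
\end{theorem}

A \emph{Schottky form} of genus $g$ is a Siegel modular form that vanishes on $M_g$. Restriction from $A_{g+1}^S$ to $A_g^S$ is the Siegel operator $\Phi$. Since the $\mathbb Q$-line bundle of modular forms is ample, these theorems have the following consequence.

\begin{corollary}
For all $g$ and $m$, the forms $\Phi^m(F)$, where $F$ is a Schottky form of genus $g+m$, generate the ideal sheaf of $M_g^S$ along $M_g$. However, if $g\ge13$, then in every sufficiently large and divisible weight there is a Schottky form of genus $g$ that is not the image of a Schottky form of genus $g+1$.
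\end{corollary}

The schemes $X_{g,m}$ were studied by Codogni and Shepherd-Barron \cite{CSB}, following work of Grushevsky and Salvati Manni \cite{GSM} in genus $5$. Theorem 1.1 of \cite{CSB} states that $X_{g,m}$ contains the $m$th order infinitesimal neighbourhood of $M_g^S$ in $A_g^S$. By Theorem \ref{yes}, that statement is false for all $g\ge4$ and $m\ge1$. Its proof treats a multi-valued logarithm as single-valued; we identify the step in Remark \ref{gap}. The weights of our Schottky forms may depend on $m$, so we do not contradict the non-existence of stable Schottky forms, which is deduced from that theorem in \cite{CSB}. Nor do we reprove it.

The closest precedent for our results concerns the hyperelliptic locus. Codogni \cite{C} proved that its closure in genus $g+1$ meets $A_g$ transversely at indecomposable points, and sketched why this fails at products. He used Salvati Manni's equations for the hyperelliptic locus. We use the Schottky--Jung relations, whose behaviour at the boundary was exploited by van Geemen \cite{vG}. In a different direction, Drakengren \cite{D} has shown that the fibre products of the Torelli map with the product loci in $A_g$ are reduced.

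In Section 2 we show that, near any boundary point, the second order theta constants of the upper left block of a period matrix are holomorphic functions of those of the whole matrix. In Section 3 this is used to lift the Schottky--Jung relations from genus $g$ to genus $g+m$, and in Section 4 we show that they generate the required ideals. Theorem \ref{no} is proved in Section 5. There the kernel of Wahl's Gaussian map \cite{W} supplies equations that cannot be lifted. This is related to the failure of the second order theta map to be an immersion at products; compare \cite{OSM}.

Two things are not settled here. For $g<32$ some products are covered by neither Theorem \ref{yes} nor Theorem \ref{no}. For $g\ge32$ the two theorems decide every point of $M_g^S$ except those of $M_{g-1}\subset A_{g-1}$.

\section{Theta constants near the boundary}

Put $\e(x)=\exp(\pi ix)$ and $\tau[k]={}^tk\tau k$. For $\tau\in\HH_n$, $c=(a,b)\in\{0,1\}^{2n}$ and $\sigma\in(\Z/2)^n$, define
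$$\theta_c(\tau,z)=\sum_{k\in\Z^n+a/2}\e\big(\tau[k]+k\cdot(2z+b)\big),\qquad
\Theta_\sigma(\tau,z)=\sum_{k\equiv\sigma\ (2)}\e\big(\tfrac12\tau[k]+2k\cdot z\big).$$
Write $\theta=\theta_0$, $\Theta=(\Theta_\sigma)_\sigma$ and $\Theta(\tau)=\Theta(\tau,0)$. Let $\Th(\tau)$ be the class of $\Theta(\tau)$ in $\PP^{2^n-1}$. The second order theta functions are the functions $\ell(\Theta(\tau,z))$, where $\ell$ is a linear form. They are even in $z$. Those whose value and Hessian vanish at $0$ form the space $\Gamma_{00}$.

We use the following standard facts \cite{BL}, \cite{I}. First, there are the addition formula
\begin{equation}\label{add}
\theta_c(\tau,u+v)\,\theta_c(\tau,u-v)=Q_c\big(\Theta(\tau,u),\Theta(\tau,v)\big),
\end{equation}
where $Q_c(x,x')=\sum_\sigma(-1)^{\sigma\cdot b}x_\sigma x'_{\sigma+a}$, and the heat equation, which we write as a Taylor expansion:
\begin{equation}\label{heat}
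\Theta(\tau+H,z)=\exp\Big(\frac1{8\pi i}\sum_{p,q}H_{pq}\partial_p\partial_q\Big)\Theta(\tau,z).
\end{equation}
Next, let $h_c$ be the projective transformation $(x_\sigma)\mapsto((-1)^{\sigma\cdot b}x_{\sigma+a})$. Translation of $z$ by the half-period $(\tau a+b)/2$ changes the class of $\Theta(\tau,z)$ by $h_c$. Each element of the principal congruence subgroup of level $2$ changes $\Th$ by some $h_c$. Finally, $\Theta(\tau,\cdot)$ embeds the product of the Kummer varieties of the indecomposable factors of the ppav. In particular, $h_c$ fixes $\Th(\tau)$ only if $c=0$, and on an indecomposable ppav the value and Hessian at $0$ of a second order theta function can be prescribed arbitrarily.

The proof of the next lemma belongs to the circle of ideas in \cite{PSM}.

\begin{lemma}\label{span}
If $Q_c(x,\Theta(\tau))=0$ for all $c$ such that $\theta_c(\tau,0)\ne0$, then $x=0$.
\end{lemma}

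\begin{proof}
The hypothesis says that $\phi(z)=\sum x_\sigma\Theta_\sigma(\tau,z)$ vanishes at every half-period where $\theta$ does not. So, for any $w$, the function $\phi(z)\theta(z)\theta(z+2w)$ vanishes at all half-periods. By its automorphy factor it is a linear combination $\sum_c\lambda_c\theta_c(2z+w)$. Under translation by half-periods the functions $\theta_c(2z+w)$ transform, up to a common factor, by distinct characters. Hence $\lambda_c\theta_c(w)=0$ for all $c$. Taking $w$ general gives $\phi=0$.
\end{proof}

Write a point of $\HH_{n+m}$ as
$$T=\begin{pmatrix}\tau&Z\\{}^tZ&T''\end{pmatrix},\qquad\tau\in\HH_n.$$
Put $Y^*=\Ima T''-{}^t(\Ima Z)(\Ima\tau)^{-1}\Ima Z$, and let $d(T)$ be the minimum of $Y^*[k]$ over $0\ne k\in\Z^m$. For $\tau_0\in\HH_n$, we write $T\to\tau_0$ if $\tau\to\tau_0$ and $d(T)\to\infty$, and use the phrase ``$T$ is near $\tau_0$'' accordingly. Completing the square shows that, in each theta series below, the terms whose last $m$ summation indices are not all zero have a sum that tends to $0$ as $T\to\tau_0$. For example, $\Theta(T)\to(\Theta(\tau_0),0)$. Here we write a vector in $\C^{2^{n+m}}$ as $x=(x^\eps)_{\eps\in(\Z/2)^m}=(x^0,x')$, with $x^\eps\in\C^{2^n}$.

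\begin{theorem}\label{retract}
For every $\tau_0\in\HH_n$ there is a holomorphic retraction $\rho$ of a neighbourhood of $(\Th(\tau_0),0)$ in $\PP^{2^{n+m}-1}$ to the subspace $\PP^{2^n-1}=\{x'=0\}$ such that $\rho(\Th(T))=\Th(\tau)$ for all $T$ near $\tau_0$.
\end{theorem}

\begin{proof}
We use a variant of Borchardt's arithmetic-geometric mean that acts only on the last $m$ variables. Abbreviate $Q_c(x,x)$ to $Q_c(x)$. If $\theta_c(\tau_0,0)\ne0$, then $c$ is even and the bilinear form $Q_c$ is symmetric. So Lemma \ref{span} gives a set $\Xi$ of $2^n$ such characteristics for which $(Q_c)_{c\in\Xi}:\C^{2^n}\to\C^\Xi$ is a local isomorphism at $\Theta(\tau_0)$.

For $x$ near $(\Theta(\tau_0),0)$, $c\in\Xi$ and $\delta,\eps\in(\Z/2)^m$, define successively $r_{c,\delta}$, $s_{c,\eps}\in\C$ and $y^\delta$, $\mu(x)^\eps\in\C^{2^n}$ by
\begin{align*}
r_{c,\delta}^2&=\sum_\eps(-1)^{\eps\cdot\delta}Q_c(x^\eps),&
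s_{c,\eps}&=2^{-m}\sum_\delta(-1)^{\eps\cdot\delta}r_{c,\delta},\\
Q_c(y^\delta)&=\sum_\eps(-1)^{\eps\cdot\delta}s_{c,\eps}^2,&
\mu(x)^\eps&=2^{-m}\sum_\delta(-1)^{\eps\cdot\delta}y^\delta.
\end{align*}
We take the solutions with $r_{c,\delta}$ near $\theta_c(\tau_0,0)$ and $y^\delta$ near $\Theta(\tau_0)$. Then $\mu$ is holomorphic, homogeneous of degree $1$, even in $x'$ and equal to the identity on $\{x'=0\}$. So $\mu(x)=(x^0,0)+O(\|x'\|^2)$. Therefore, on a smaller neighbourhood, the iterates of $\mu$ converge uniformly to a homogeneous retraction $\rho$ onto $\{x'=0\}$.

Now take $x=\Theta(T)$. By \eqref{add}, applied to the characteristic $((a,0),(b,\delta))$,
$$r_{c,\delta}=\sum_{k\in\Z^m}(-1)^{k\cdot\delta}\e(T''[k])\,\theta_c(\tau,Zk),$$
so that $s_{c,\eps}=\sum_{k\equiv\eps}\e(T''[k])\,\theta_c(\tau,Zk)$. We claim that
$$y^\delta=\sum_{k\in\Z^m}(-1)^{k\cdot\delta}\e(2T''[k])\,\Theta(\tau,Zk).$$
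The right side is near $\Theta(\tau_0)$. By \eqref{add}, the value of $Q_c$ on it is
$$\sum_{k,l}(-1)^{(k+l)\cdot\delta}\e\big(T''[k+l]+T''[k-l]\big)\,\theta_c(\tau,Z(k+l))\,\theta_c(\tau,Z(k-l)).$$
This equals $\sum_\eps(-1)^{\eps\cdot\delta}s_{c,\eps}^2$, which proves the claim. It follows that
$$\mu(\Theta(T))=\Theta\begin{pmatrix}\tau&2Z\\2\,{}^tZ&4T''\end{pmatrix}.$$
This operation on $T$ fixes $\tau$ and multiplies $d(T)$ by $4$. Iterating it gives $\rho(\Theta(T))=(\Theta(\tau),0)$.
\end{proof}

\section{Lifting the Schottky--Jung relations}

Fix $\tau_0\in\HH_g$ lying over a point $A$ of $M_g^S$. Let $\Gamma\subset Sp_{2g}(\Z)$ be its stabilizer and $\sO$ the analytic local ring of $\HH_g$ at $\tau_0$. Let $\fb\subset\sO$ be the ideal of functions that vanish on all nearby period matrices of curves.

Let $\fa$ be the set of $f\in\sO$ for which there is a holomorphic function $F$, defined for $T\in\HH_{g+m}$ near $\tau_0$, with the following properties:
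\begin{enumerate}
\item $F$ vanishes on period matrices of curves;
\item $F(T)\to f(\tau_1)$ as $T\to\tau_1$, for all $\tau_1$ near $\tau_0$;
\item $F$ is invariant under a subgroup of finite index in $P$.
\end{enumerate}
Here $P\subset Sp_{2g+2m}(\Z)$ consists of the elements that preserve the span $L_0$ of the vectors $\mathsf a_{g+1},\dots,\mathsf a_{g+m}$ of the standard symplectic basis $(\mathsf a_i,\mathsf b_i)$ and act on $L_0^\perp/L_0$ through $\Gamma$. The group $P$ preserves $d(T)$ and acts on the block $\tau$ through $\Gamma$. So $\fa$ is an ideal. It is contained in $\fb$, since every period matrix of genus $g$ is a limit of period matrices of genus $g+m$. Both ideals are compatible with changes of symplectic basis.

\begin{lemma}\label{ideal}
In the local ring $\sO^\Gamma$ of $A_g$ at $A$, the ideals of $M_g^S$ and $X_{g,m}$ are $\fb^\Gamma$ and $\fa^\Gamma$, respectively.
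\end{lemma}

\begin{proof}
The first assertion is clear. Take a small $\Gamma$-stable neighbourhood $U$ of $\tau_0$ and a large number $d_0$. By the construction of the Satake compactification \cite[Ch.~II]{Fr}, the quotients $\{\tau\in U,\ d(T)>d_0\}/P$ are the intersections with $A_{g+m}$ of a basis of neighbourhoods of $A$. So a local equation of $M_{g+m}^S$ restricts to an element of $\fa^\Gamma$. Conversely, given $f\in\fa^\Gamma$, average $F$ over its finitely many $P$-translates. The average is bounded near $\tau_0$, so extends to the normal space $A_{g+m}^S$. It vanishes on $M_{g+m}^S$ and restricts to $f$.
\end{proof}

We recall the Schottky--Jung theorem (\cite{FR}, \cite[Ch.~IV]{F}, \cite{M}). Let $e_1$ be the first co-ordinate vector and define
$$\Psi:\HH_n\to\PP^{2^{n-1}-1},\qquad\Psi(\tau)=\big[\Theta_{(0,\sigma)}(\tau,e_1/4)\big]_\sigma.$$
This map is invariant under a congruence subgroup. Suppose that $\tau$ is the period matrix of a marked curve $C$. Let $p:\widetilde C\to C$ be the \'etale double cover defined by intersection with $\mathsf a_1$ modulo $2$, and $\iota$ its involution. The Prym lattice is
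$$\Lambda=H_1(\widetilde C,\Z)^-=(1-\iota)H_1(\widetilde C,\Z),$$
and the rule $(1-\iota)\gamma\mapsto p_*\gamma$ identifies $\Lambda/2\Lambda$ with the subquotient $\mathsf a_1^\perp/\mathsf a_1$ of $H_1(C,\Z/2)$. Lifting cycles gives a symplectic basis of $\Lambda$ that reduces to $(\mathsf a_i,\mathsf b_i)_{i\ge2}$. The theorem says that its period matrix $\varpi$ satisfies
\begin{equation}\label{SJ}
\Psi(\tau)=\Th(\varpi).
\end{equation}

Now suppose that $\tau_0$ is the block diagonal period matrix of a disjoint union $C=C_1\sqcup\dots\sqcup C_r$ of marked curves of positive genus. The same construction gives a cover $\widetilde C\to C$ that is non-trivial only over $C_1$. Its Prym matrix $\varpi_0$ is the direct sum of that of $C_1$ and the period matrices of $C_2,\dots,C_r$, and $\Psi(\tau_0)=\Th(\varpi_0)$.

\begin{lemma}\label{prym}
If $T\in\HH_{g+m}$ is the period matrix of a curve and is sufficiently near $\tau_0$, then $\Psi(T)=\Th(\Pi)$ for some $\Pi\in\HH_{g+m-1}$ as near to $\varpi_0$ as we please.
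\end{lemma}

\begin{proof}
Let $T_\nu\to\tau_0$ be the period matrices of marked curves $D_\nu$. It is enough to find $\Pi_\nu\to\varpi_0$ along a subsequence, so we pass to subsequences freely.

We may assume that $D_\nu$ tends to a stable curve $D$. The components of positive genus of its normalization form $C$. The vanishing cycles span a lattice $L_0\subset H_1(D_\nu,\Z)$ of rank $m$, with $L_0^\perp/L_0=H_1(C,\Z)$. Call a symplectic basis \emph{adapted} if its last $m$ $\mathsf a$-cycles span the vanishing lattice. For a family of ppav's with a semi-abelian limit, the period matrices in adapted bases tend, in the sense of Section 2, to the period matrix of the abelian part in the induced basis (compare \cite[Ch.~III]{F}). By the description of neighbourhoods in Lemma \ref{ideal}, the given markings of the $D_\nu$ differ from such bases by elements of $P$. So they are adapted too. By Torelli's theorem we may assume that they induce the given marking of $C$, up to a sign on each component. These signs do not affect $\varpi_0$.

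The covers $\widetilde D_\nu\to D_\nu$ are trivial on the vanishing cycles. So we may assume that they tend to an \'etale cover $\widetilde D\to D$, which induces $\widetilde C\to C$. If $D$ has $v$ components and $e$ nodes, then $\widetilde D$ has $2v-1$ components and $2e$ nodes, so its dual graph has first Betti number $2m$. Thus the Prym lattice $\Lambda$ of $D_\nu$ has a vanishing sublattice $\Lambda_0$ of rank $m$, and $\Lambda_0^\perp/\Lambda_0=H_1(\widetilde C,\Z)^-$.

The identification $\Lambda/2\Lambda=\mathsf a_1^\perp/\mathsf a_1$ takes $\Lambda_0$ onto the image of $L_0$ and induces the corresponding identification for $C$. So $(\mathsf a_i,\mathsf b_i)_{i\ge2}$ is, modulo $2$, an adapted basis of $\Lambda$ that induces the chosen basis of $H_1(\widetilde C,\Z)^-$. It lifts to an integral basis with these properties, because the group that permutes such bases (an extension of $GL_m(\Z)$ by an integral Heisenberg group) surjects onto its analogue modulo $2$. The resulting period matrices satisfy $\Pi_\nu\to\varpi_0$.

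These bases agree modulo $2$ with those in \eqref{SJ}. Hence $\Psi(T_\nu)=h_c\Th(\Pi_\nu)$, where we may take $c$ to be independent of $\nu$. In the limit $h_c$ fixes $(\Th(\varpi_0),0)$, and this forces $c=((0,0),(0,\delta))$ for some $\delta\in\{0,1\}^m$. Adding $2\operatorname{diag}(\delta)$ to the lower right block of $\Pi_\nu$ now removes $h_c$.
\end{proof}

\begin{proposition}\label{lift}
Suppose that $G$ is a germ of a function on $\PP^{2^{g-1}-1}$ at $\Th(\varpi_0)$ and that $G\circ\Th$ vanishes near $\varpi_0$. Then $G\circ\Psi\in\fa$.
\end{proposition}

\begin{proof}
Take $\rho$ from Theorem \ref{retract}, applied at $\varpi_0$, and put $F(T)=G(\rho(\Psi(T)))$. This is invariant under a subgroup of finite index in $P$, and its boundary value is $G\circ\Psi$. If $T$ is the period matrix of a curve, then $\rho(\Psi(T))=\rho(\Th(\Pi))=\Th(\varpi)$, where $\varpi$ is the upper left block of the matrix $\Pi$ of Lemma \ref{prym}. So $F(T)=0$.
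\end{proof}

\section{Transversality}

In this section $\sO$, $\fa$ and $\fb$ are replaced by their completions. Let $\sB$ be the image of the completed local ring of projective space under $\Th^*$ at $\varpi_0$. Since $\Th$ is locally finite, the kernel of $\Th^*$ commutes with completion. So Proposition \ref{lift} says that $\Psi^*$ induces a homomorphism
$$\lambda:\sB\to\sO/\fa.$$
By \eqref{SJ}, on a family of curves $\lambda(\beta)$ is the value of $\beta$ at the Prym period matrix. We first compute $\sB$.

\begin{lemma}\label{B}
Let $\varpi_1,\varpi_2\in\HH_1$ and let $\varpi_3$ be indecomposable. Near $\varpi_0=\varpi_1\oplus\varpi_2\oplus\varpi_3$ denote the $(1,2)$, $(1,3)$ and $(2,3)$ blocks by $r$, $u$ and $v$. Then $\sB$ is topologically generated by the entries of the diagonal blocks and
$$r^2,\qquad u_pu_q,\qquad v_pv_q,\qquad r(u_pv_q+u_qv_p).$$
The same holds if one or both of $\varpi_1,\varpi_2$ are omitted, together with the blocks that involve them.
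\end{lemma}

\begin{proof}
Let $\sB'$ be the ring described and $\fm$ its maximal ideal. Take second order theta functions $\phi_j$ on the three factors. By \eqref{heat}, the linear form $\phi_1\otimes\phi_2\otimes\phi_3$ pulls back to
$$\exp\Big(\frac1{4\pi i}(r\partial_1\partial_2+\partial_1\partial_u+\partial_2\partial_v)\Big)\phi_1\phi_2\phi_3\Big|_0.$$
Here $\partial_1,\partial_2$ act on $\phi_1,\phi_2$, the directional derivatives $\partial_u,\partial_v$ act on $\phi_3$, and the $\phi_j$ vary with the diagonal blocks. The $\phi_j$ are even. So this series is a combination of terms $r^al(u)^bl(v)^c$, with $l$ linear and $a\equiv b\equiv c\pmod 2$. Hence $\sB\subset\sB'$.

At $\varpi_0$, choose each $\phi_j$ to have either value $1$ and Hessian $0$, or value $0$ and arbitrary Hessian $H_j$. Making the first choice for every $j$ gives a unit, by which we divide. Now work modulo $\fm^2$ and up to non-zero constants. Making the second choice once gives any linear function of a diagonal block. Making it twice gives $r^2$, $H_3(u,u)$ and $H_3(v,v)$. Making it three times gives $rH_3(u,v)$. These span $\fm/\fm^2$, so $\sB=\sB'$. The other cases are proved in the same way.
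\end{proof}

For a curve $C$, let $S=\Sym H^0(C,K)$ and let $I\subset S$ be the ideal of its canonical image. Suppose that $C$ is non-hyperelliptic of genus at least $4$. Then all its Prym varieties are indecomposable \cite[\S7]{M}, and $I_2$ is spanned by the tangent cones to the theta divisor at its double points \cite{G}.

\begin{lemma}\label{quadric}
Let $Q$ be such a tangent cone. There are a marking of $C$, with period matrix $\tau$ and Prym matrix $\varpi$, and a linear form $\ell$, such that $\ell(\Theta(\varpi,\cdot))\in\Gamma_{00}$ and
$$\psi(z):=\ell\big((\Theta_{(0,\sigma)}(\tau,z+e_1/4))_\sigma\big)=Q(z)+O(z^4).$$
\end{lemma}

\begin{proof}
The double point is a line bundle $L$ with $h^0(L)=h^1(L)=2$. The $\theta_c$ have no common zero, so $h^0(L\otimes\eta)=0$ for some $\eta$ of order $2$. Choose a marking in which $\eta=e_1/2$, and let $\xi$ be the point corresponding to $L$ under Riemann's identification. Give $\ell$ the coefficients $\Theta_{(0,\sigma)}(\tau,\xi+e_1/4)$.

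The function $\Theta_{(\sigma_1,\sigma)}(\tau,z+e_1/4)$ has parity $(-1)^{\sigma_1}$ in $z$. So, by \eqref{add}, $\psi$ is the even part of $\theta(\xi+\eta+z)\theta(\xi-z)$. Its leading term is a non-zero multiple of $Q$, and we rescale $\ell$ at the end.

By \cite[Ch.~IV]{F}, the bundle $p^*L$ corresponds to the point $p^*(\xi+e_1/4)$, and the theta function of $\widetilde C$ satisfies
$$\widetilde\theta(p^*z+w)=\sum_\sigma\Theta_{(0,\sigma)}(\tau,z)\,\Theta_\sigma(\varpi,w)$$
for $w$ tangent to the Prym variety. Thus $\ell(\Theta(\varpi,\cdot))$ is the restriction of $\widetilde\theta$ to the translate of the Prym variety through $p^*L$. Now $H^0(p^*L)=H^0(L)$, and likewise for $K\otimes L^{-1}$. So $p^*L$ is a double point whose tangent cone is a $2\times2$ determinant of $\iota$-invariant differentials. These vanish on the Prym directions, so the restriction lies in $\Gamma_{00}$.
\end{proof}

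Now suppose that $C$ is hyperelliptic of genus $h\ge4$, with function field $\C(x,\sqrt f)$, where $\deg f=2h+2$. Let $P_d$ be the space of polynomials in $x$ of degree at most $d$. The anti-invariant part of $H^0(2kK)$ is
$$W_k=P_{2k(h-1)-h-1}\cdot\sqrt f\,(dx/\sqrt f)^{2k},$$
and the invariant part is $(S/I)_{2k}$. Put $W=W_1$, of dimension $h-2$.

A factorization $f=f_1f_2$ with $\deg f_1=4$ defines an \'etale double cover. Its Prym variety is the product of the Jacobians of the curves of $\sqrt{f_1}$ and $\sqrt{f_2}$, which have genera $1$ and $h-2$ \cite[\S7]{M}. Let $\alpha$ and $\beta_1,\dots,\beta_{h-2}$ be their normalized differentials, and let $u$ be the off-diagonal block of the Prym matrix. The codifferential of the Prym map is multiplication of Prym differentials \cite[\S7]{B}. So on the Kuranishi space of $C$ we have, up to a common constant,
\begin{equation}\label{du}
du_p=\alpha\beta_p,
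\end{equation}
and these form a basis of $W$.

\begin{theorem}[= Theorem \ref{yes}(1)]\label{smooth}
$X_{g,m}$ is reduced at $JC$ for every smooth curve $C$ of genus $g$.
\end{theorem}

\begin{proof}
We show that $\fa=\fb$. If $g\le3$ then $\fb=0$, so assume that $g\ge4$.

Suppose that $C$ is not hyperelliptic. Then $\fb$ defines a smooth germ with conormal space $I_2$. Take $Q$ and $\ell$ as in Lemma \ref{quadric}. The map $\Th$ is an immersion at $\varpi_0$, and by \eqref{heat} the hyperplane $\ell=0$ is tangent to its image. So some $G$ as in Proposition \ref{lift} has linear term $\ell$. By \eqref{heat} again, the differential of $G\circ\Psi\in\fa$ is a non-zero multiple of $Q$. These quadrics span $I_2$, so $\fa=\fb$.

Suppose that $C$ is hyperelliptic. Choose $2g-1$ linear functions $y$ of $\tau-\tau_0$ whose differentials give a basis of $(S/I)_2$. By \eqref{du}, $(y,u)$ are co-ordinates on the Kuranishi space. By Lemma \ref{B} we can choose $N_{pq}=N_{qp}\in\sO$ lifting $\lambda(u_pu_q)$. These restrict to $u_pu_q$, which is therefore invariant under the hyperelliptic involution. So the involution is $(y,u)\mapsto(y,-u)$, and $\sO/\fb$ is the whole invariant ring $\C[[y,u_pu_q]]$, as in \cite{OS}.

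This ring has embedding dimension $2g-1+\binom{g-1}2=\dim\HH_g$. Hence $y$ and the $N_{pq}$ are co-ordinates on $\HH_g$, and $\fb$ is generated by the $2\times2$ minors of $(N_{pq})$. These minors lie in $\fa$ because $\lambda$ is a homomorphism.
\end{proof}

At $E\times JC$ we shall need the whole canonical ideal of $C$. For trigonal curves the extra generators come from the osculating cones to the theta divisor, which were studied in \cite{KS}.

\begin{lemma}\label{trigonal}
If $C$ is non-hyperelliptic and trigonal of genus $h\ge5$, then $I_4$ lies in the span of $I_2S_2$ and the quartic Taylor terms of elements of $\Gamma_{00}$.
\end{lemma}

\begin{proof}
At a double point $\xi$ of the theta divisor write $\theta(\xi+z)=\vartheta_2+\vartheta_3+\cdots$. The derivative of $\theta(\xi+z)\theta(\xi-z)$ with respect to $\xi$ in a direction $v$ is a second order theta function of $z$. Its expansion begins with
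\begin{equation}\label{quartic}
2(\vartheta_2\,\partial_v\vartheta_3-\vartheta_3\,\partial_v\vartheta_2),
\end{equation}
so it lies in $\Gamma_{00}$.

Let $x:C\to\PP^1$ be the triple cover. Recall \cite[Ch.~III]{ACGH} that $I_2$ generates the ideal of a projectively normal scroll $\Sigma=\PP(\sE)$, where $\sE=\sO(a)\oplus\sO(b)$, $a,b\ge1$ and $a+b=h-2$. A cubic section of $\Sigma$ is linearly equivalent to $C$ plus $h-4$ rulings. So division by the equation of $C$ identifies $I_4/I_2S_2$ with $H^0(\sE(h-4))$.

Let $D$ be a general effective divisor of degree $h-4$ on $C$, and let $p_D\in P_{h-4}$ have zeros $x(D)$. The subsheaf $\sE_D\subset\sE(-1)$ of sections vanishing on $D$ has degree $0$. Also $H^0(\sE_D(-1))=0$, since $h^0(\sE(-2))=h-4$. So $\sE_D$ is trivial, and a basis $s_1,s_2$ of its sections is dependent exactly on the rulings through $D$. The point $\xi=g^1_3+D$ is a double point, with tangent cone the quadric of rank $4$
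$$\vartheta_2=s_1\cdot xs_2-s_2\cdot xs_1,$$
up to a constant that we ignore.

Take an unramified fibre $\{p_1,p_2,p_3\}$ of $x$, and use $x$ as a co-ordinate at each $p_i$. Let $\omega_i$ be the vector of normalized differentials at $p_i$; the ruling is spanned by these, and $\sum\omega_i=0$. Moving $p_i$ by $\eps_i$ keeps $\sum p_i+D$ on the theta divisor. The terms of degree $3$ in this identity give
$$\vartheta_3\Big(\sum\eps_i\omega_i\Big)=-\sum_{i,j}b_{ij}\eps_i\eps_j^2,\qquad b_{ij}=\vartheta_2(\omega_i,\omega_j').$$
The formula for $\vartheta_2$ gives $2b_{ij}=s_1(p_i)s_2(p_j)-s_2(p_i)s_1(p_j)$. Since $\sum\omega_i=0$ we have $b_{12}=b_{23}=b_{31}$, and therefore
$$\vartheta_3\Big(\sum\eps_i\omega_i\Big)=-b_{12}(\eps_1-\eps_2)(\eps_2-\eps_3)(\eps_3-\eps_1).$$
So $\vartheta_3$ vanishes on $C$ and on the rulings through $D$, but not on $\Sigma$. Hence the quartics \eqref{quartic} span the subspace $P_1\cdot p_D\cdot H^0(\sE_D)$ of $H^0(\sE(h-4))$.

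Finally, let $s\in H^0(\sE(-1))$ vanish at $h-3$ general points of $C$. Omitting one point at a time gives divisors $D$ whose polynomials $p_D$ form a basis of $P_{h-4}$. So our span contains $P_{h-3}\cdot s$. Such sections $s$ span $H^0(\sE(-1))$, and $P_{h-3}\cdot H^0(\sE(-1))=H^0(\sE(h-4))$.
\end{proof}

We also need the periods near a separating node \cite{Y}. Join two curves at points $a_1,a_2$ by the relation $x_1x_2=t$ between local co-ordinates. The diagonal blocks of the period matrix are the period matrices of the two curves, up to $O(t^2)$. If $\omega^1,\omega^2$ are the vectors of normalized differentials, then the off-diagonal block is
\begin{equation}\label{plumb}
z=-2\pi i\Big(t\,\omega^1(a_1)\otimes\omega^2(a_2)+\frac{t^2}2(\omega^1)'(a_1)\otimes(\omega^2)'(a_2)\Big)+O(t^3).
\end{equation}
Indeed, a differential $(c_0+c_1x_1+\cdots)dx_1$ acquires the principal part $-(c_0tx_2^{-2}+c_1t^2x_2^{-3})dx_2+O(t^3)$ on the second curve, and \eqref{plumb} follows from the bilinear relations.

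\begin{theorem}[= Theorem \ref{yes}(2)]
$X_{g,m}$ is reduced at $E\times JC$ if $E$ is elliptic and $C$ is smooth of genus $h=g-1\ge7$.
\end{theorem}

\begin{proof}
Write $\tau_E,\tau_C$ for the diagonal blocks of $\tau$ and $z\in\C^h$ for the off-diagonal block, so that $S=\C[z]$. Let $R\subset\sO$ be the subring of series that are even in $z$. It contains $\sO^\Gamma$. Let $\Delta$ be the formal deformation space of the curve obtained by attaching $E$ to a point of $C$, with $a$ the position of the node and $t$ the smoothing parameter. By \eqref{plumb}, $z=-2\pi i\,t\,\omega(a)+O(t^3)$ on $\Delta$.

It is enough to prove that $R/(\fa\cap R)\to\sO_\Delta$ is injective. We filter both rings by weights, and prove that the associated graded map $\sG\to\sT$ is injective. In $R$, the entries of $z$ have weight $1$ and those of the diagonal blocks of $\tau-\tau_0$ have weight $2$. In $\sO_\Delta$, $t$ has weight $1$ and $a$ has weight $0$. The maps $\Psi$ used below are even in $z$, so the equations that they give lie in $R$.

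\smallskip
\emph{Case 1: $C$ is not hyperelliptic.}
Choose $3h-2$ linear functions $y$ of the diagonal blocks of $\tau-\tau_0$ that are co-ordinates on the moduli of $(E,C)$. Then $(y,a,t)$ are co-ordinates on $\Delta$, and we give $y$ weight $2$. We shall show that $\sG$ is a quotient of $\C[y]\otimes(S/I)_{\rm even}$. This suffices, since that ring embeds in $\sT$.

Take $Q$ and $\ell$ as in Lemma \ref{quadric}, and a second order theta function $\phi_E$ on $E$. By the proof of Lemma \ref{B}, the linear form $\ell\otimes\phi_E$ pulls back into the square of the maximal ideal of $\sB$. So it is the linear term of some $G$ as in Proposition \ref{lift}. By \eqref{heat}, the part of $G\circ\Psi$ of weight $2$ is
$$c\,\phi_E(0)\langle Q,\tau_C-\tau_{C,0}\rangle+c'\,\phi_E''(0)\,Q(z),\qquad cc'\ne0.$$
Since $\phi_E(0)$ and $\phi_E''(0)$ are arbitrary, both $\langle Q,\tau_C-\tau_{C,0}\rangle$ and $Q(z)$ vanish in $\sG$, for every $Q\in I_2$.

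As $h\ge7$, Petri's theorem says that $I$ is generated by $I_2$ unless $C$ is trigonal, and then by $I_2$ and $I_3$. So it remains to show that $I_4$ vanishes in $\sG$ when $C$ is trigonal. For this we put $\mathsf a_1$ on $E$, so that the Prym variety is $JC$. Then $\Psi(\tau)$ is represented by
$$\sum_{n\in\Z}(-1)^n\e(2n^2\tau_E)\,\Theta(\tau_C,nz).$$
Put $m_j=\sum(-1)^nn^j\e(2n^2\tau_E)$, and note that $m_0\ne0$. By \eqref{heat} this vector, divided by $m_0$, is
$$\Theta\Big(\tau_C+4\pi i\frac{m_2}{m_0}z\,{}^tz\Big)+\frac\kappa{24}(\partial_z^4\Theta)(\tau_C,0)+O(z^6),\qquad\kappa=\frac{m_4}{m_0}-3\frac{m_2^2}{m_0^2},$$
where $\partial_z$ is the derivative in the direction $z$. Up to a non-zero constant, $\kappa$ is the fourth derivative of $\log\theta(2\tau_E,\cdot)$ at $1/2$. This is $-\wp''$ at a non-zero half-period, so $\kappa\ne0$.

Any $\phi\in\Gamma_{00}(JC)$ is the linear term of some $G$ as in Proposition \ref{lift}. The expansion shows that $G\circ\Psi$ is a non-zero multiple of the quartic term of $\phi$, plus terms of higher weight. So $I_4$ vanishes in $\sG$, by Lemma \ref{trigonal}.

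\smallskip
\emph{Case 2: $C$ is hyperelliptic.}
Now $\Delta$ has co-ordinates $(y,s,a,t)$. Here $y$ consists of $\tau_E-\tau_{E,0}$ and the $2h-1$ functions chosen in Theorem \ref{smooth}, and $s$ consists of anti-invariant co-ordinates on the Kuranishi space of $C$, whose span we identify with $W$. Give $y$ weight $2$ and $s$ weight $1$. Then
$$\sT\supset\C[y]\otimes\Sym W\otimes\bigoplus_kH^0(kK)\,t^k.$$
For $Q\in I_2$, the function $Q(z)$ has weight at least $3$ on $\Delta$. So we refine the filtration of $R$ by declaring $(I^j)_d$ to have weight at least $d+j$. Then $\sG$ is a quotient of the polynomial ring in the diagonal entries over $\bigoplus_j(I^j/I^{j+1})_{\rm even}$. In particular it is generated by its parts $\sG^2$ and $\sG^3$ of weights $2$ and $3$, and $\sG^3$ is the image of $I_2$.

By the proof of Theorem \ref{smooth}, the diagonal entries map to a basis of $\langle y\rangle\oplus\Sym^2W$ modulo $t$. Also $(S/I)_2$ embeds in $H^0(2K)t^2$. So $\sG^2\to\sT$ is injective.

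Choose $f=f_1f_2$ as above, and apply Lemma \ref{B} with $E$ as the second factor. By \eqref{plumb}, applied at the two nodes of the double cover, the initial forms of $r$ and $v_p$ on $\Delta$ are $t\alpha(a)$ and $t\beta_p(a)$, up to a constant. By \eqref{du}, that of $u_p$ is the linear form in $s$ given by $\alpha\beta_p\in W$. Accordingly we regard $w\in W$ as a linear form, either in $u$ or in $v$, by means of the basis $(\alpha\beta_p)$.

Since $\sG^2$ injects, $\lambda(r(u_pv_q+u_qv_p))$ has weight at least $3$. So $\lambda$ induces a homomorphism of graded rings
$$\bar\lambda:\C[\,r^2,\ u_pu_q,\ v_pv_q,\ r(u_pv_q+u_qv_p)\,]\to\sG,$$
where $r,u,v$ have degree $1$. The injectivity of $\sG^2$ also shows that $\bar\lambda(v_pv_q)\in(S/I)_2$, and that $\bar\lambda(w(u)w'(u))$ is, up to a constant, the unique element $[ww']$ of $\sG^2$ that maps to $ww'\in\Sym^2W$. Let $\sN^j$ be the span of the products of $j$ such elements. It is a quotient of $\Sym^{2j}W$ and does not depend on $f_1$.

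The cubic generators map onto the symmetric tensors in $W\otimes Wt^2\subset\sT$. Since $\dim I_2=\dim\Sym^2W$, their images under $\bar\lambda$ span $\sG^3$. A product of two cubic generators is a linear combination of the elements $r^2\cdot u_pu_q\cdot v_{p'}v_{q'}$. Hence $\sG^3\cdot\sG^3$ lies in the subring generated by $\sG^2$. It follows that $\sG$ is spanned over $\C[y]$ by the spaces
$$\sN^j\cdot(S/I)_{2k}\qquad\text{and}\qquad\sN^j\cdot(I/I^2)_{2k}.$$
These map to $\Sym^{2j}W\otimes H^0(2kK)t^{2k}$ and $\Sym^{2j+1}W\otimes H^0(2kK)t^{2k}$, which are independent over $\C[y]$. So it is enough to show that each of these spaces injects into $\sT$.

This is clear for $\sN^j\cdot(S/I)_{2k}$. The space $\sN^j\cdot(I/I^2)_2$ is the image under $\bar\lambda$ of a space of forms of tridegree $(1,2j+1,1)$ in $(r,u,v)$, and such forms embed in $\Sym^{2j+1}W\otimes Wt^2$. So we may assume that $k\ge2$.

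The identity
$$r\,w(u)w'(v)^3=r\big(w(u)w'(v)+w'(u)w(v)\big)\cdot w'(v)^2-r\,w'(u)w'(v)\cdot w(v)w'(v)$$
shows that, for every cubic form $\gamma$, the element $\bar\lambda(r\,w(u)\gamma(v))$ is defined and comes from $(I/I^2)_4$. Up to a constant, it maps to $w\otimes\alpha\gamma(\beta)t^4$. Under the identification $W_2=P_{3h-5}$, the sections $\alpha\gamma(\beta)$ fill out $f_1P_{3h-9}$. For two coprime choices of $f_1$ these subspaces span $W_2$. Since $W_k=W_2\cdot(S/I)_{2k-4}$, the map
\begin{equation}\label{conormal}
(I/I^2)_{2k}\to W\otimes W_k
\end{equation}
is surjective.

For a rational normal curve, $I^2$ agrees with its saturation in degrees at least $4$ \cite{Co}. The normal bundle is $\sO_{\PP^1}(h+1)^{h-2}$, so
$$\dim(I/I^2)_{2k}\le(h-2)\big(2k(h-1)-h\big)=\dim W\otimes W_k.$$
Thus \eqref{conormal} is bijective. Write $[w\otimes q]\in\sG$ for the element corresponding to $w\otimes q$.

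We claim that $[w_1w_2][w_3\otimes q]$ is symmetric in $w_1,w_2,w_3$. If $q=\alpha\gamma(\beta)$, then up to a constant it is $\bar\lambda(r\,w_1(u)w_2(u)w_3(u)\gamma(v))$, which is symmetric. The general case follows by varying $f_1$ and multiplying by $(S/I)_{2k-4}$. So $\sN^j\cdot(I/I^2)_{2k}$ is a quotient of $\Sym^{2j+1}W\otimes W_k$, which embeds in $\sT$.
\end{proof}

\section{Embedded components along products}

Let $\tau_0=\tau_1\oplus\tau_2$ be the period matrix of $C_1\sqcup C_2$, and put $V_\nu=H^0(C_\nu,K)$. The quadratic forms in the off-diagonal block $z$ make up the space
$$\Sym^2(V_1\otimes V_2)=(\Sym^2V_1\otimes\Sym^2V_2)\oplus(\textstyle\bigwedge^2V_1\otimes\bigwedge^2V_2).$$
The second summand is spanned by the $2\times2$ minors of $z$. A function $f$ on $A_g$ near $A=JC_1\times JC_2$ is even in $z$. Let $f^\wedge$ be the component in the second summand of its quadratic term in $z$ at $\tau_0$. This defines a linear map on the cotangent space of $A_g$ at $A$. We show that it kills the equations of $X_{g,1}$ but not those of $M_g^S$.

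\begin{proposition}\label{obstruction}
If $f$ is a local equation of $X_{g,1}$ at $A$, then $f^\wedge=0$.
\end{proposition}

\begin{proof}
There is a local equation of $M_{g+1}^S$ with Fourier--Jacobi expansion
$$F(T)=f(\tau)+\phi(\tau,Z)\,\e(2T'')+\cdots.$$
By invariance under $P$, we have $\phi=\sum_\sigma\phi_\sigma(\tau)\Theta_\sigma(\tau,Z)$ with $\phi_\sigma$ holomorphic near $\tau_0$.

Let $\tau$ be the period matrix of a smooth curve, near $\tau_0$. As in \cite{GSM} and \cite{CSB}, attach a handle with parameter $t$ at points $a,b$. By \cite[Ch.~III]{F} and \cite{Y}, the upper left block of the new period matrix is $\tau-2\pi i\,tH+O(t^2)$, where $H=\omega(a)\,{}^t\omega(b)+\omega(b)\,{}^t\omega(a)$. The other blocks satisfy
$$Z=\int_a^b\omega+O(t),\qquad\e(2T'')=-t\,\mathsf E(a,b)^{-2}+O(t^2),$$
where $\mathsf E$ is the prime form. (The last formula comes from integrating $d_x\log(\mathsf E(x,b)/\mathsf E(x,a))$ along the new $\mathsf b$-cycle.) The coefficient of $t$ in $F=0$ gives
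\begin{equation}\label{first}
2\pi i\,df(H)+\mathsf E(a,b)^{-2}\phi\Big(\tau,\int_a^b\omega\Big)=0.
\end{equation}

Let $\Omega$ be the normalized bidifferential with a double pole on the diagonal. Every second order theta function satisfies
\begin{equation}\label{fay}
\mathsf E(a,b)^{-2}\phi\Big(\int_a^b\omega\Big)=\phi(0)\,\Omega(a,b)+\frac12\sum_{p,q}\partial_p\partial_q\phi(0)\,\omega_p(a)\omega_q(b).
\end{equation}
This is \cite[Cor.~2.12]{F} for the functions $\theta(\xi+Z)\theta(\xi-Z)$, and these span. Since $df(H)$ has no pole, $\phi(\tau,0)=0$. The matrices $H$ span all symmetric matrices. So \eqref{first}, \eqref{fay} and \eqref{heat} give
$$df=-\sum_\sigma\phi_\sigma(\tau)\,d\Theta_\sigma(\tau)$$
as covectors on $\HH_g$, at the period matrix of every nearby smooth curve.

Evaluate the $dz$-components of this identity on the family \eqref{plumb}, and take the terms of first order in its parameter. The tensors $\omega^1(a_1)\otimes\omega^2(a_2)$ span the space of all $z$. Hence the quadratic term of $f$ in $z$ at $\tau_0$ is a linear combination of those of the $\Theta_\sigma$. By \eqref{heat}, these lie in $\Sym^2V_1\otimes\Sym^2V_2$.
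\end{proof}

\begin{remark}\label{gap}
In \cite[\S3]{CSB} equation \eqref{first} appears as $A+\gamma_1B=0$, with $\gamma_1=\exp c_1$. The local co-ordinates at $a,b$ are rescaled by $(\lambda,\mu)\in(\C^*)^2$, which multiplies $A$ by $\lambda\mu$. It is then concluded that $A=B=0$, because $\lambda\mu$ has no holomorphic logarithm. But $\gamma_1=-\mathsf E(a,b)^{-2}$ is also multiplied by $\lambda\mu$, so $c_1$ is multi-valued on $(\C^*)^2$. The two terms can cancel, and \eqref{fay} shows how.
\end{remark}

For a curve $C$ with $V=H^0(K)$, let $\mathsf w:\bigwedge^2V\to H^0(3K)$ be the Gaussian map $\omega\wedge\eta\mapsto\omega\eta'-\eta\omega'$. Let $U_k=H^0(kK)$, except that in genus $2$ we let $U_k$ be the part invariant under the hyperelliptic involution.

\begin{lemma}\label{gauss}
Let $C$ be a general curve of genus $n\ge2$. For even $k$, the map $\Sym^kV\to U_k$ is surjective. For odd $k\ge5$, we have $\mathsf w(\bigwedge^2V)\cdot\Sym^{k-3}V=U_k$, except that the codimension is $3$ if $(n,k)=(3,5)$ and at most $1$ if $(n,k)=(4,5)$.
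\end{lemma}

\begin{proof}
For $n=2$ this follows from the usual bases of $H^0(kK)$. For $n\ge3$ the first statement is Noether's theorem.

If $n=3$, then the image of $\mathsf w$ is spanned by the partial derivatives of the plane quartic, whose Jacobian ring has Hilbert function $1,3,6,7,6,3,1$.

If $n\ge4$, then $C\subset\PP=\PP^{n-1}$ is projectively normal and $I_{k-1}=V\cdot I_{k-2}$. So the Koszul complex shows that $\bigwedge^2V\otimes\Sym^{k-3}V$ surjects onto $H^0(\Omega^1_\PP|_C(k-1))$. Let $N$ be the normal bundle. By the conormal sequence, as in \cite{W}, the cokernel in question embeds in $H^1(N^\vee(k-1))=H^0(N(2-k))^\vee$. If $n\ge5$, then $C$ is cut out by quadrics, so $N$ embeds in a sum of copies of $\sO_C(2)$ and this group vanishes. If $n=4$, then $N=\sO_C(2)\oplus\sO_C(3)$.
\end{proof}

\begin{theorem}[= Theorem \ref{no}]
Let $2\le i\le j$ and $j\ge11$, with $j\ge29$ if $i=3$ and $j\ge14$ if $i=4$. Then $X_{i+j,m}$ is non-reduced along the image of $M_i^S\times M_j^S$.
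\end{theorem}

\begin{proof}
We have $M_g^S\subset X_{g,1}\subset X_{g,m}$, and the non-reduced locus is closed. So we may take $m=1$ and $C_1,C_2$ general of genera $i,j$. Then $\Gamma=\{\pm1\}^2$, and $\sO^\Gamma$ consists of the functions that are even in $z$. By Proposition \ref{obstruction}, it is enough to find a formal equation $f$ of $M_g^S$ with $f^\wedge\ne0$.

Let $B\subset\HH_i\times\HH_j$ be the product of the Kuranishi spaces of $C_1$ and $C_2$, and let $\mathcal D\to B$ be the product of the universal curves. We extend functions on $B$ to functions of the diagonal blocks. The space $\mathcal D$ is a divisor in the manifold of homologically marked stable curves of compact type, with conormal bundle $K_1\boxtimes K_2$. Say that $f$ has \emph{order} at least $k$ if its pull-back vanishes to order $k$ along $\mathcal D$. If $f$ is also even in $z$, then its coefficient of $t^k$ is a section of the vector bundle on $B$ with fibre $U_k(C_1)\otimes U_k(C_2)$. (When $i=2$, this uses the fact that the hyperelliptic involution of $C_1$ induces $z\mapsto-z$.)

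By \eqref{plumb}, a form of degree $k$ in $z$ has order at least $k$. For even $k$, Lemma \ref{gauss} shows that such forms, with coefficients in $\sO_B$, give every possible coefficient of $t^k$. Also by \eqref{plumb}, the quadratic form $\eta_1\otimes\eta_2\in\bigwedge^2V_1\otimes\bigwedge^2V_2$ has order at least $3$, and its coefficient of $t^3$ is a fixed non-zero multiple of $\mathsf w(\eta_1)\otimes\mathsf w(\eta_2)$. So for odd $k\ge7$, products of minors with forms of degree $k-3$ give every coefficient of $t^k$. For $k=5$ they give a subbundle of corank $e$, where
$$e=27(j-1)\ \text{ if }i=3,\qquad e\le9(j-1)\ \text{ if }i=4,\qquad e=0\ \text{ otherwise}.$$

Since $C_2$ is general, the spaces $\bigwedge^2V_1\otimes\ker\mathsf w_{C_2}$ form a vector bundle on $B$. Its rank $n$ satisfies
$$n\ge\binom i2\left(\binom j2-5(j-1)\right)=\binom i2\frac{(j-1)(j-10)}2,$$
and our hypotheses give $n>e$. A basis of this bundle gives $n$ quadratic forms in $z$ of order at least $4$. Adding quartic forms to them, we get functions $f_1,\dots,f_n$ of order at least $5$.

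Their coefficients of $t^5$ define a map from $\sO_B^n$ to the quotient bundle of rank $e$. After moving the base point slightly, we may assume that this map has constant rank. So its kernel has a section $(c_1,\dots,c_n)$ that is non-zero at the base point. Put $f^{(5)}=\sum c_\nu f_\nu$. Then $(f^{(5)})^\wedge\ne0$, and its coefficient of $t^5$ can be cancelled by products of minors with quadratic forms.

Now cancel the coefficients of $t^6,t^7,\dots$ in turn. The correction used for $t^k$ has degree at least $k-1\ge4$ in $z$. So the process converges to an even formal power series $f$, with $f^\wedge\ne0$, that vanishes on the formal neighbourhood of the fibre $C_1\times C_2$ of $\mathcal D$. The period map from marked curves of compact type to $\HH_g$ is proper, and its fibre over $\tau_0$ consists of the $\Gamma$-translates of $C_1\times C_2$. By the theorem on formal functions, $f$ lies in the completed ideal of $M_g^S$.
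\end{proof}

\end{document}
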